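\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\HH}{\mathbf H}
\newcommand{\FF}{\mathbf F}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\bS}{\mathbf S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\ca}{{\mathfrak a}}
\newcommand{\cb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\sga}{\sigma_{\mathfrak a}}
\newcommand{\sgb}{\sigma_{\mathfrak b}}
\newcommand{\sgc}{\sigma_{\mathfrak c}}
\newcommand{\ms}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
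\numberwithin{equation}{section}

\title{Higher-order non-holomorphic Eisenstein series\\ and Hejhal's linear system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Jorgenson and O'Sullivan obtained the meromorphic continuation, the functional equation and bounds for the Fourier coefficients of Eisenstein series twisted by powers of modular symbols. We give a short proof of these results. Automorphy along one low horocycle at each cusp gives a linear system for the Fourier coefficients, familiar from Hejhal's numerical work. The system is entire in $s$, and a direct estimate shows that it is invertible at $s=2$. Cramer's rule then gives the continuation, and uniqueness of the solution gives the functional equation. No Green function or spectral theory is used. Selberg's theorem on the classical Eisenstein series is not assumed, and is obtained as a special case.
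\end{abstract}

\section{Introduction}

Suppose that $\G\subset\mathrm{PSL}_2(\RR)$ is discrete and that the quotient of the upper half plane $\HH$ by $\G$ has finite area and $r\geqslant1$ cusps. The letters $\ca,\cb,\cc$ will run over representatives of the cusps. As in \cite{Iw}, the scaling matrix $\sga$ takes $\infty$ to $\ca$ and conjugates the integer translations to the stabilizer $\G_\ca$. Fix holomorphic cusp forms $f,g$ of weight $2$ for $\G$, and a unitary character $\chi$ that is trivial on every $\G_\ca$. For integers $m,n\geqslant0$ our subject is the series, going back to Goldfeld \cite{Go},
\begin{equation}\label{eis}
E^{m,n}_\ca(z,s)=\sum_{\g\in\G_\ca\backslash\G}\chi(\g)\,\ms{\g}{f}^m\,\overline{\ms{\g}{g}}^{\,n}\,\Im(\sga^{-1}\g z)^s,
\qquad \ms{\g}{f}=\int_{z_0}^{\g z_0}f(w)\,dw .
\end{equation}
The modular symbol $\ms{\g}{f}$ is additive in $\g$ and does not depend on $z_0$. Jorgenson and O'Sullivan \cite{JO} continued \eqref{eis} to all $s\in\CC$, bounded its Fourier coefficients and proved a functional equation. The purpose of this article is to give a simpler proof of their theorems.

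\medskip
There have been two main approaches to these series. The first extends Selberg's method, as presented in \cite[Chapter 6]{Iw}. It is followed in \cite{OS} for $(m,n)=(1,0)$, in \cite{JO} for all $(m,n)$, in \cite{CHO} for iterated integrals and in \cite{DM} for representations that are unitary at the cusps. It requires automorphic Green functions, which must be estimated and truncated before Fredholm theory applies. The second approach, due to Petridis \cite{Pe} and Petridis and Risager \cite{PR}, differentiates with respect to a family of characters and builds on the analytic theory of the resolvent of the Laplacian.

For the untwisted series there are also the short proofs of Colin de Verdi\`ere \cite{CV} and of Bernstein and Lapid \cite{BL}, the latter summarized in \cite[Section 2]{La}. The former rests on a self-adjoint pseudo-Laplacian with compact resolvent. The latter, which works for all reductive groups, combines a uniqueness theorem for automorphic forms with a finiteness theorem proved using convolution operators on weighted $L^2$ spaces.

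\medskip
We work only with bounded sequences. Each point of a sufficiently low horocycle is equivalent to a much higher point. Equating the Fourier expansions at the two points gives a linear system
$$
\bigl(D(s)-M(s)\bigr)v=B(s)\alpha
$$
for the sequence $v$ of normalized Fourier coefficients. Here $D(s)$ is diagonal with entries tending to $1$, and the columns of $M(s)$ decay exponentially because of the gain in height. So on any disc in the $s$-plane the system reduces to a finite one. At $s=2$ the Bessel functions are elementary, and one sees directly that $D$ dominates $M$. These two estimates replace the analysis on $\G\backslash\HH$ in the proofs above. The modular symbols change the system by a nilpotent term, so all orders are handled at once by a finite geometric series.

\medskip
Several of the ingredients are borrowed. The linear system is the one introduced by Hejhal \cite{He}, building on an idea of Stark, to compute Maass forms; Avelin \cite{Av} used the method to compute Eisenstein series. We have not seen it used to prove the continuation. (A different matching of Fourier modes, through a Neumann-to-Dirichlet map, appears in \cite{LS}.) The principle of continuing a function by continuing linear equations that determine it belongs to Selberg and Bernstein. Collecting the powers of modular symbols into one character is the idea of \cite{Pe}, and we use its formal version, as in \cite{CHO}. The logarithmic bound for modular symbols, and the choice $y\asymp1/|k|$ for estimating the $k$th coefficient, are standard and also occur in \cite{JO}. The results that we assume are the textbook facts in Section \ref{facts}.

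\section{Statement of results}

Write $z=x+iy$, $\sigma=\Re(s)$, $e(x)=e^{2\pi ix}$, $\Delta=-y^2(\partial_x^2+\partial_y^2)$ and
$$
W_s(kz)=2\sqrt{|k|y}\,K_{s-1/2}(2\pi|k|y)\,e(kx).
$$
The Fourier expansion of \eqref{eis} at $\cb$ will be shown to have the form
\begin{equation}\label{four}
E^{m,n}_\ca(\sgb z,s)=\delta_{m0}\delta_{n0}\delta_{\ca\cb}\,y^s+\phi^{m,n}_{\ca\cb}(s)y^{1-s}+\sum_{k\neq0}\phi^{m,n}_{\ca\cb}(k,s)W_s(kz).
\end{equation}
Let $\mathcal E^{i,j}$ be the column $(E^{i,j}_\ca)_\ca$, and let $\Phi^{i,j}(s)$ be the $r\times r$ matrix $(\phi^{i,j}_{\ca\cb}(s))$.

Put $N=r(m+1)(n+1)$, and order the pairs $(i_1,i_2)$ with $0\leqslant i_1\leqslant m$, $0\leqslant i_2\leqslant n$ lexicographically. From a family $u=(u^{i,j})$ of columns of length $r$, and a family $C=(C^{i,j})$ of $r\times r$ matrices, form the column of length $N$ and the $N\times N$ matrix
\begin{equation}\label{bracket}
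[u]=\bigl(u^{m-i_1,n-i_2}\bigr)_{(i_1,i_2)},\qquad
[C]=\left(\binom{m-i_1}{j_1-i_1}\binom{n-i_2}{j_2-i_2}C^{j_1-i_1,\,j_2-i_2}\right)_{(i_1,i_2),(j_1,j_2)},
\end{equation}
where a block with a negative superscript is zero. The objects studied in \cite{JO} are
$$
\mathbb E^{m,n}=[\mathcal E],\qquad \Phi^{m,n}_{\mathbb E}=[\Phi],\qquad \pi^{m,n}(\g)=[S(\g)],
$$
where $S^{i,j}(\g)=\overline\chi(\g)(-\ms{\g}{f})^i(-\overline{\ms{\g}{g}})^jI_r$. Thus $\pi^{m,n}(\g)$ is $\overline\chi(\g)$ times a unipotent upper triangular matrix.

\begin{theorem}\label{thm1}
For $\sigma>1$ the series \eqref{eis} converges absolutely and locally uniformly, and it has an expansion \eqref{four}. The map $\pi^{m,n}$ is a representation of $\G$, and
\begin{equation}\label{basic}
\mathbb E^{m,n}(\g z,s)=\pi^{m,n}(\g)\,\mathbb E^{m,n}(z,s),\qquad
\Delta\mathbb E^{m,n}(z,s)=s(1-s)\,\mathbb E^{m,n}(z,s).
\end{equation}
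\end{theorem}

The main theorem is the following.

\begin{theorem}\label{thm2}
Both $\mathbb E^{m,n}(z,s)$ and $\Phi^{m,n}_{\mathbb E}(s)$ extend meromorphically to the whole $s$-plane, where
\begin{equation}\label{fe}
\mathbb E^{m,n}(z,1-s)=\Phi^{m,n}_{\mathbb E}(1-s)\,\mathbb E^{m,n}(z,s),\qquad
\Phi^{m,n}_{\mathbb E}(1-s)\,\Phi^{m,n}_{\mathbb E}(s)=I_N .
\end{equation}
\end{theorem}

The continuation comes with estimates. Let $\FF$ be a fundamental domain made up of a relatively compact set and the cuspidal zones $\sga\{|x|\leqslant1/2,\ y\geqslant y_1\}$, as in \cite[Section 2.2]{Iw}. Put $y_\FF(z)=\max_\ca\Im(\sga^{-1}z)$.

\begin{theorem}\label{thm3}
There is an entire function $A\not\equiv0$, independent of $m,n,f,g$, such that $E^{m,n}_\ca(z,s)$, $\phi^{m,n}_{\ca\cb}(s)$ and $\phi^{m,n}_{\ca\cb}(k,s)$ extend to entire functions of $s$ after multiplication by $A(s)^{m+n+1}$. If $\bS\subset\CC$ is compact, then the following hold.
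\begin{enumerate}
\item For $s\in\bS$ and $k\ne0$,
$$
A(s)^{m+n+1}\phi^{m,n}_{\ca\cb}(s)\ll1,\qquad
A(s)^{m+n+1}\phi^{m,n}_{\ca\cb}(k,s)\ll(\log^{m+n}|k|+1)\bigl(|k|^\sigma+|k|^{1-\sigma}\bigr).
$$
\item After multiplication by $A(s)^{m+n+1}$, the series in \eqref{four} converges absolutely and locally uniformly on $\HH\times\CC$. The identities \eqref{four} and \eqref{basic} remain true for the continued functions.
\item For $s\in\bS$ and $z\in\FF$,
$$
A(s)^{m+n+1}E^{m,n}_\ca(z,s)\ll y_\FF(z)^{|\sigma-1/2|+1/2}.
$$
\end{enumerate}
The implied constants depend only on $\bS$ and the fixed data $m,n,f,g,\chi,\G$.
\end{theorem}

Theorems \ref{thm1} and \ref{thm2} correspond to the theorems with the same numbers in \cite{JO}. Theorem \ref{thm3} contains Theorems 2.3 and 6.5 of that paper, in which the function clearing the poles may vary with $\bS$; see the remark at the end of Section \ref{cont}.

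\section{Some preliminary results}

\subsection{Standard facts}\label{facts}

The function $y_\FF$ has a positive lower bound on $\FF$. We can therefore fix $h>0$ such that
\begin{equation}\label{high}
\text{every $z\in\HH$ satisfies $\Im(\sgc^{-1}\g z)>h$ for some $\cc$ and some $\g\in\G$.}
\end{equation}
By \cite[Sections 2.4--2.6]{Iw}, the lower left entry of $\sga^{-1}\g\sgb$ is bounded away from zero, except when $\ca=\cb$ and $\g\in\G_\ca$, in which case the matrix is a translation. Hence, uniformly in $\g\in\G$ and $z\in\HH$,
\begin{equation}\label{low}
\Im(\sga^{-1}\g\sgb z)\ll y+1/y .
\end{equation}
We also use that $\sum_{\g\in\G_\ca\backslash\G}\Im(\sga^{-1}\g z)^\sigma$ converges locally uniformly for $\sigma>1$ \cite[Chapter 3]{Iw}, and that $y|f(z)|$ and $y|g(z)|$ are bounded on $\HH$.

For $u>0$ put
$$
\omega(u,s)=2\sqrt u\,e^{2\pi u}K_{s-1/2}(2\pi u).
$$
This function is jointly continuous and is entire in $s$. From \cite[Appendix B]{Iw} we need
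\begin{equation}\label{bessel}
\omega(u,1-s)=\omega(u,s),\qquad \omega(u,2)=1+\frac1{2\pi u},\qquad \lim_{u\to\infty}\omega(u,s)=1 .
\end{equation}
The limit is uniform for $s$ in compact sets, by \cite[(B.36)]{Iw}. In particular $\omega$ is bounded on $[u_0,\infty)\times\bS$ for every $u_0>0$.

\subsection{A generating character}

Put $q=m+n$ and
$$
\cR=\CC[X_1,X_2]/(X_1^{m+1},X_2^{n+1}).
$$
The ideal $\mm=(X_1,X_2)$ satisfies $\mm^{q+1}=0$. The sum of the absolute values of the coefficients is a submultiplicative norm on $\cR$. We write elements of $\cR$ as $\beta=\sum\beta^{i,j}X_1^iX_2^j/(i!\,j!)$, so that multiplication is Leibniz's rule
$$
(\beta\eta)^{a,b}=\sum_{i,j}\binom ai\binom bj\beta^{i,j}\eta^{a-i,b-j}.
$$
For a column $u\in\cR^r$ and an $r\times r$ matrix $C$ over $\cR$, this rule with $(a,b)=(m-i_1,n-i_2)$ says that $[C]$ is the matrix of $u\mapsto Cu$ in the coordinates $[u]$. Therefore
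\begin{equation}\label{dict}
[Cu]=[C][u],\qquad [CC']=[C][C'],\qquad [I_r]=I_N .
\end{equation}

Define a character $\rho:\G\to\cR^\times$ and its Eisenstein series by
\begin{equation}\label{gen}
\rho(\g)=\chi(\g)\exp\bigl(\ms{\g}{f}X_1+\overline{\ms{\g}{g}}X_2\bigr),\qquad
E_\ca(z,s)=\sum_{\g\in\G_\ca\backslash\G}\rho(\g)\Im(\sga^{-1}\g z)^s .
\end{equation}
The components of $E_\ca$ are the series $E_\ca^{i,j}$, and those of $\rho(\g)^{-1}I_r$ are the matrices $S^{i,j}(\g)$. From now on $E_\ca$, $\phi_{\ca\cb}$, $\mathcal E$ and $\Phi$, written without superscripts, have entries in $\cR$. We call a function $u:\HH\to\cR$ \emph{automorphic} if
$$
u(z)=\rho(\g)\,u(\g z)\qquad\text{for all }\g\in\G .
$$

\begin{lemma}\label{symbol}
The character $\rho$ is trivial on each $\G_\cb$. If $\g\sgb z=\sgc z'$ with $\g\in\G$ and $y'=\Im(z')$, then
$$
\|\rho(\g)\|\ll\log^q(2+1/y+1/y').
$$
\end{lemma}

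\begin{proof}
Let $F$ be a primitive of $f$. The derivative of $F(\sgb z)$ is $(f|_2\sgb)(z)$, a power series in $e(z)$ without constant term. So $F(\sgb z)$ has period $1$ and is bounded for $y\geqslant1$. The derivative is also $O(1/y)$, and vertical integration gives $F(\sgb z)\ll\log(2+1/y)$ on $\HH$. The same holds for $g$. Both assertions now follow from $\ms{\g}{f}=F(\sgc z')-F(\sgb z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $z$ in a compact set and $\varepsilon>0$, Lemma \ref{symbol} and \eqref{low} give $\|\rho(\g)\|\ll\Im(\sga^{-1}\g z)^{-\varepsilon}$. Hence \eqref{gen} converges absolutely and locally uniformly for $\sigma>1$. It may be differentiated term by term: since $|c/(cz+d)|\leqslant1/y$, each derivative of $y^s|cz+d|^{-2s}$ is locally $O(y^\sigma|cz+d|^{-2\sigma})$, uniformly in $c,d$. Thus $\Delta E_\ca=s(1-s)E_\ca$. Rearranging the sum shows that $E_\ca$ is automorphic. By \eqref{dict}, $\pi^{m,n}=[\rho^{-1}I_r]$ is a representation and \eqref{basic} holds.

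Let $(c,d)$ denote the bottom row of $\sga^{-1}\g\sgb$. Then
$$
y^{-\sigma}\bigl\|E_\ca(\sgb z,s)-\delta_{\ca\cb}y^s\bigr\|\leqslant\sum_{\g\in\G_\ca\backslash\G,\ c\ne0}\|\rho(\g)\|\,|cz+d|^{-2\sigma}.
$$
The sum converges uniformly on the segment $0\leqslant x\leqslant1$, $y=1$, and each term decreases to zero as $y\to\infty$, uniformly in $x$. So $E_\ca(\sgb z,s)-\delta_{\ca\cb}y^s=o(y^\sigma)$. By the eigenvalue equation, the zeroth Fourier coefficient of this difference is a combination of $y^{1-s}$ and $y^s$, and the $k$th is a combination of $\sqrt yK_{s-1/2}(2\pi|k|y)$ and the exponentially growing $\sqrt yI_{s-1/2}(2\pi|k|y)$. In both cases the bound $o(y^\sigma)$ excludes the second function. Therefore
\begin{equation}\label{fourR}
E_\ca(\sgb z,s)=\delta_{\ca\cb}y^s+\phi_{\ca\cb}(s)y^{1-s}+\sum_{k\ne0}\phi_{\ca\cb}(k,s)W_s(kz),
\end{equation}
with locally uniform convergence in $z$ because $E_\ca$ is smooth. The $(m,n)$ component is \eqref{four}.
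\end{proof}

\section{Constructing a linear system for $E_\ca$}

\subsection{Automorphy on a low horocycle}

With $h$ as in \eqref{high}, fix $Y$ so small that
\begin{equation}\label{Y}
0<Y\leqslant h/2\qquad\text{and}\qquad Y\sum_{l\in\ZZ}\bigl(2\pi|l|+1/h\bigr)e^{-\pi|l|h}<1 .
\end{equation}
We normalize the Fourier modes at height $Y$ by setting
$$
w_0(y,s)=y^{1-s},\qquad w_k(y,s)=\omega(|k|y,s)\,e^{-2\pi|k|(y-Y)}\quad(k\ne0).
$$
Thus $w_k(y,s)e(kx)=e^{2\pi|k|Y}W_s(kz)$ for $k\neq0$. By \eqref{bessel} we have, uniformly for $s$ in compact sets,
\begin{equation}\label{w}
w_k(Y,s)\to1\quad(|k|\to\infty),\qquad\qquad w_k(y,s)\ll e^{-\pi|k|h}\quad(y\geqslant h,\ k\ne0).
\end{equation}

For each cusp $\cb$ and each $x\in[0,1]$, use \eqref{high} to choose $\g=\g(\cb,x)$ and $\cc=\cc(\cb,x)$ such that the point
$$
z^*=x^*+iy^*=\sgc^{-1}\g\sgb(x+iY)
$$
has $y^*>h$. A choice that works at $x$ also works nearby, so by compactness we may take $\g$ and $\cc$ to be step functions of $x$. Then $y^*$ and $\|\rho(\g)\|$ are bounded. These choices depend only on $\G$.

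Let $\cX$ be the Banach space of bounded families $v=(v_{\cb,k})$ of elements of $\cR$, indexed by cusps $\cb$ and integers $k$, with the supremum norm. For $v\in\cX$ and $\alpha\in\cR^r$ define elements of $\cX$ by
\begin{align*}
(D(s)v)_{\cb,k}&=w_k(Y,s)\,v_{\cb,k},\\
(M_l(s)v)_{\cb,k}&=\int_0^1\rho(\g)\,v_{\cc,l}\,w_l(y^*,s)\,e(lx^*-kx)\,dx\qquad(l\in\ZZ),\\
(B(s)\alpha)_{\cb,k}&=\int_0^1\bigl(\rho(\g)\,\alpha_\cc\,(y^*)^s-\alpha_\cb Y^s\bigr)e(-kx)\,dx .
\end{align*}
By \eqref{w}, $\|M_l(s)\|\ll e^{-\pi|l|h}$ on compact sets, so we may put
$$
M(s)=\sum_{l\in\ZZ}M_l(s),\qquad T(s)=D(s)-M(s).
$$
Let $P_L$ be the projection of $\cX$ onto the finitely many coordinates with $|k|\leqslant L$. Then \eqref{w} gives
\begin{equation}\label{tail}
\bigl\|(I-T(s))(I-P_L)\bigr\|\leqslant\sup_{|k|>L}|w_k(Y,s)-1|+\sum_{|l|>L}\|M_l(s)\|\longrightarrow0\qquad(L\to\infty),
\end{equation}
uniformly on compact sets. The operators $M_l(s)$ and $B(s)$ are entire in the operator norm, because the Taylor series in $s$ of $w_l(y,s)$ and $y^s$ converge uniformly for $y$ in compact subsets of $(0,\infty)$. Hence $(I-T(s))P_L$ is entire, and by \eqref{tail} so is $T(s)$.

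The next lemma is Hejhal's identity, without truncation.

\begin{lemma}\label{hejhal}
Let $s\in\CC$. Suppose that $u$ is automorphic and that at each cusp
\begin{equation}\label{exp}
u(\sgb z)=\alpha_\cb y^s+\sum_{k\in\ZZ}v_{\cb,k}\,w_k(y,s)\,e(kx),
\end{equation}
with locally uniform convergence on $\HH$. Then $v\in\cX$ and $T(s)v=B(s)\alpha$.
\end{lemma}

\begin{proof}
The terms of \eqref{exp} are bounded at height $Y$, and $w_k(Y,s)\to1$, so $v$ is bounded. Automorphy gives
$$
u(\sgb(x+iY))=\rho(\g)\,u(\sgc z^*).
$$
Insert \eqref{exp} on both sides, multiply by $e(-kx)$ and integrate over $[0,1]$. Termwise integration on the right is justified by \eqref{w}. The result is the $(\cb,k)$ coordinate of $D(s)v=M(s)v+B(s)\alpha$.
\end{proof}

\subsection{Solving the system}

\begin{prop}\label{inverse}
There is an entire function $A\not\equiv0$, independent of $m,n,f,g$, and an entire family $U(s)$ of bounded operators on $\cX$, such that
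$$
U(s)T(s)=A(s)^{q+1}I\qquad\text{for all }s\in\CC .
$$
\end{prop}

\begin{proof}
Suppose first that $m=n=0$, so that $\cR=\CC$ and $\rho=\chi$. We begin by inverting $T(2)$. The diagonal entries of $D(2)$ are positive and tend to $1$, so $D(2)$ is invertible. By \eqref{bessel}, for $y\geqslant h$ and every $l$, including $l=0$,
$$
0<\frac{w_l(y,2)}{w_l(Y,2)}=\frac{2\pi|l|+1/y}{2\pi|l|+1/Y}\,e^{-2\pi|l|(y-Y)}\leqslant Y\bigl(2\pi|l|+1/h\bigr)e^{-\pi|l|h}.
$$
As $|\chi|=1$, the right side bounds $\|M_l(2)D(2)^{-1}\|$. So $\|M(2)D(2)^{-1}\|<1$ by \eqref{Y}, and $T(2)$ is invertible.

Next comes the usual reduction to finite dimensions. Take any disc containing $2$. By \eqref{tail} there is a projection $P=P_L$ such that $G=I-(I-T)(I-P)$ satisfies $\|I-G\|\leqslant1/2$ on the disc. Then $G^{-1}$ is holomorphic there, and
$$
T=G(I-CP)\qquad\text{with}\qquad C=G^{-1}(I-T).
$$
Let $J(s)$ be the restriction of $I-PC(s)$ to the finite-dimensional space $P\cX$. If $J(2)v=0$, then $(I-C(2)P)C(2)v=0$. Since $T(2)$ is invertible, this forces $C(2)v=0$ and so $v=PC(2)v=0$. Hence $\det J\not\equiv0$, and $J^{-1}$ is meromorphic by Cramer's rule. Multiplying out shows that $I+CJ^{-1}P$ is the inverse of $I-CP$. So $T^{-1}$ is meromorphic on the disc, and therefore on $\CC$. By Weierstrass's theorem there is an entire $A\not\equiv0$ such that $AT^{-1}$ is entire.

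Now let $m,n$ be arbitrary, and let $T_0$ be the operator on $\cX$ defined with $\chi$ in place of $\rho$. It acts on each component $v^{i,j}$ as the operator just treated, so $AT_0^{-1}$ is entire for the same $A$. Since $\rho(\g)-\chi(\g)\in\mm$, the operator $T_0^{-1}(T_0-T)$ takes families with values in $\mm^j$ to families with values in $\mm^{j+1}$. Its $(q+1)$st power is therefore zero, and
\begin{equation}\label{geom}
T^{-1}=\sum_{j=0}^{q}\bigl(T_0^{-1}(T_0-T)\bigr)^jT_0^{-1}.
\end{equation}
No term has more than $q+1$ factors $T_0^{-1}$, so $U=A^{q+1}T^{-1}$ is entire.
\end{proof}

\section{The continuation}\label{cont}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix $\ca$, and put $\mu=\max(\sigma,1-\sigma)=|\sigma-1/2|+1/2$. All estimates below are uniform for $s\in\bS$.

For $\sigma>1$ the expansion \eqref{fourR} has the form \eqref{exp} with
$$
\alpha_\cb=\delta_{\ca\cb},\qquad v_{\cb,0}=\phi_{\ca\cb}(s),\qquad v_{\cb,k}=e^{-2\pi|k|Y}\phi_{\ca\cb}(k,s)\quad(k\neq0).
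$$
By Lemma \ref{hejhal} and Proposition \ref{inverse}, $A(s)^{q+1}v$ agrees in this half plane with
$$
\tilde v(s)=U(s)B(s)\alpha,
$$
which is an entire function with values in $\cX$. This continues all the Fourier coefficients and proves the first bound in (i).

By \eqref{w}, the series
$$
V_\cc(z,s)=A(s)^{q+1}\delta_{\ca\cc}\,y^s+\sum_{k\in\ZZ}\tilde v_{\cc,k}(s)\,w_k(y,s)\,e(kx)
$$
converges locally uniformly for $y>h$ and $s\in\CC$, and is $O(y^\mu)$. For $\sigma>1$, automorphy gives
\begin{equation}\label{patch}
A(s)^{q+1}E_\ca(z,s)=\rho(\g)\,V_\cc(\sgc^{-1}\g z,s)\qquad\text{whenever }\Im(\sgc^{-1}\g z)>h .
\end{equation}
By \eqref{high} these open sets cover $\HH$. The right sides of \eqref{patch} are entire in $s$, so they agree on overlaps for all $s$. Hence $A(s)^{q+1}E_\ca(z,s)$ extends to a continuous function $\tilde E(z,s)$ on $\HH\times\CC$ that is entire in $s$. It is automorphic by analytic continuation.

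Apply \eqref{patch} at an arbitrary point $\sgb z$. The height $y'=\Im(\sgc^{-1}\g\sgb z)$ satisfies $h<y'\ll y+1/y$ by \eqref{low}, so Lemma \ref{symbol} gives
\begin{equation}\label{growth}
\tilde E(\sgb z,s)\ll\log^q(2+1/y)\,(y+1/y)^\mu\qquad\text{for all }z\in\HH .
\end{equation}
This is $O(y^\mu)$ in the cuspidal zones and is bounded on the rest of $\FF$, which proves (iii).

For every $y>0$ and $k\in\ZZ$ we have
\begin{equation}\label{coef}
\int_0^1\tilde E(\sgb z,s)\,e(-kx)\,dx=
\begin{cases}
A(s)^{q+1}\bigl(\delta_{\ca\cb}y^s+\phi_{\ca\cb}(s)y^{1-s}\bigr)&\text{if }k=0,\\[2pt]
A(s)^{q+1}\phi_{\ca\cb}(k,s)\,\omega(|k|y,s)\,e^{-2\pi|k|y}&\text{if }k\ne0,
\end{cases}
\end{equation}
because both sides are entire and they agree for $\sigma>1$. By \eqref{bessel} we can fix $u_0$ with $|\omega(u_0,s)|\geqslant1/2$ on $\bS$. Taking $y=u_0/|k|$ in \eqref{coef} and using \eqref{growth}, we find
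$$
A(s)^{q+1}\phi_{\ca\cb}(k,s)\ll\log^q(2+|k|)\,|k|^\mu .
$$
This completes the proof of (i).

It follows that the series in \eqref{fourR}, multiplied by $A(s)^{q+1}$, converges absolutely and locally uniformly on $\HH\times\CC$. By \eqref{coef} its sum has the same Fourier coefficients as the continuous function $\tilde E(\sgb z,s)$, so the two are equal. The relation $2K_\nu'=-K_{\nu-1}-K_{\nu+1}$ shows that the series may be differentiated term by term, whence $\Delta\tilde E=s(1-s)\tilde E$. This proves (ii).
\end{proof}

\noindent{\bf Remark.} In \cite{JO} the clearing function is chosen after $\bS$. With that freedom we may rescale $A$ so that $|A|\leqslant1$ and $\|AT^{-1}\|\leqslant1$ on $\bS$ in the case $m=n=0$. The implied constants then do not depend on $\chi$, since all other estimates use only $|\chi|=1$. This is the form of \cite[Theorem 6.5]{JO}. For \cite[Theorem 2.3]{JO}, take $\xi^{m,n}_\bS$ to be a small positive multiple of $A^{m+n+1}$, which makes the constant in (i) equal to $1$.

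\section{The functional equation}

\begin{proof}[Proof of Theorem \ref{thm2}]
The continuation is contained in Theorem \ref{thm3}. It is enough to prove \eqref{fe} when $A(s)A(1-s)\neq0$. For such $s$ consider the automorphic function
$$
u(z)=E_\ca(z,1-s)-\sum_\cc\phi_{\ca\cc}(1-s)\,E_\cc(z,s).
$$
In its expansion at $\cb$ the two terms $\phi_{\ca\cb}(1-s)y^s$ cancel. Since $W_{1-s}=W_s$, the expansion has the form \eqref{exp} with
$$
\alpha=0,\qquad v_{\cb,0}=\delta_{\ca\cb}-\sum_\cc\phi_{\ca\cc}(1-s)\,\phi_{\cc\cb}(s).
$$
Lemma \ref{hejhal} gives $T(s)v=0$, and so $v=0$ by Proposition \ref{inverse}. Thus $u$ and all the $v_{\cb,0}$ vanish, that is,
$$
\mathcal E(z,1-s)=\Phi(1-s)\,\mathcal E(z,s),\qquad\Phi(1-s)\,\Phi(s)=I_r
$$
over $\cR$. By \eqref{dict} these are the two identities \eqref{fe}.
\end{proof}

\section{Further examples}

For $m=n=0$ we have reproved Selberg's continuation and functional equation for the classical Eisenstein series. For $(m,n)=(1,0)$ the ring is $\CC[X_1]/(X_1^2)$ and the sum \eqref{geom} has two terms. The coefficient of $X_1$ in the functional equation is O'Sullivan's relation \cite{OS}
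$$
\mathcal E^{1,0}(z,1-s)=\Phi^{0,0}(1-s)\,\mathcal E^{1,0}(z,s)+\Phi^{1,0}(1-s)\,\mathcal E^{0,0}(z,s).
$$

Section 2 of \cite{JO} also mentions twists by $h_1(\g)^{m_1}\cdots h_p(\g)^{m_p}$, where each $h_j$ is a linear combination of modular symbols and their conjugates. For these take
$$
\cR=\CC[X_1,\dots,X_p]/(X_1^{m_1+1},\dots,X_p^{m_p+1}),\qquad
\rho=\chi\exp\Bigl(\sum_jh_jX_j\Bigr),\qquad q=\sum_jm_j .
$$
The bound of Lemma \ref{symbol} holds, $\rho\equiv\chi$ modulo $\mm=(X_1,\dots,X_p)$, and $\mm^{q+1}=0$. The proofs above therefore apply unchanged.

\end{document}
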